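\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ev}[1]{\textup{\textbf{#1}}}

\begin{document}

\title{A short proof of exponential segregation in the Schelling ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Schelling's model, agents of two types relocate when too few of their neighbours resemble them. Barmpalias, Elwes and Lewis-Pye proved that on a ring, for every intolerance between $\kappa\approx0.353$ and $\frac12$, a typical agent ends up in a homogeneous run whose length is exponential in the neighbourhood radius. We give a short, self-contained proof of this theorem which treats the swapping and single-site dynamics together and yields the exact exponential rate. It needs no random walk estimates and no approximation by differential equations. We also prove their theorems for intolerance below $\kappa$ and above $\frac12$, the latter by a short extremal argument.
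\end{abstract}

\maketitle

\section{Introduction}

A population can become sharply divided although none of its members asks for much. Schelling \cite{TS} made this point in 1969 with a model in which agents of two types move only when they find themselves in too small a local minority. The model is also a basic example of order emerging from a random start, and a close relative of the Ising model at zero temperature. Its outcome is easy to see in a simulation. Proofs are harder to come by, because the process is irreversible and can freeze in a great many ways.

We study the one-dimensional model. There are $n$ nodes on a circle, each initially of type $\alpha$ or $\beta$ according to an independent fair coin. The \emph{neighbourhood} of a node $u$ is $\Nb(u)=[u-w,u+w]$. Given the \emph{intolerance} $\tau\in[0,1]$, the node $u$ is \emph{happy} when $\Nb(u)$ holds at least $\tau(2w+1)$ nodes of its type. At each stage a uniformly random pair of unhappy nodes of opposite types is drawn, and their occupants swap unless one of them would then have fewer like neighbours. For $\tau\le\frac12$ the swap always takes place, and the process ends when one type has no unhappy nodes left. A \emph{run} is an interval of nodes of a single type.

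The rigorous study of this process began with Brandt, Immorlica, Kamath and Kleinberg \cite{BK}, who showed that for $\tau=\frac12$ the final runs have length polynomial in $w$. Barmpalias, Elwes and Lewis-Pye \cite{BEL} then dealt with all other values of $\tau$ except for one threshold, the root $\kappa\approx0.353$ of
\[ \left(\tfrac12-\kappa\right)^{1-2\kappa}=(1-\kappa)^{2-2\kappa}. \]
Later work has considered unequal populations and intolerances \cite{BEL2,BEL3}, two-dimensional grids \cite{IKLZ,OF} and scaling limits \cite{HS}. We know of no simpler proof of the results of \cite{BEL} than the original one.

\textbf{Our contribution.} We prove the three theorems of \cite{BEL}, assuming only textbook tail bounds. Our main concern is Theorem \ref{main}, the central result of that paper. Throughout, $\tau$ is fixed, and an event holds \emph{with high probability} if, for each $\epsilon>0$, its probability exceeds $1-\epsilon$ for all large $w$ and all $n$ which are large enough in terms of $w$.

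Below the threshold, hardly anybody moves.

\begin{thm}[{\cite[Theorem 1.1]{BEL}}]\label{low}
Let $\tau<\kappa$ and let $u$ be a uniformly random node. With high probability no node of $\Nb(u)$ ever changes type. Hence for each $\epsilon>0$ there is a $d$ such that, for large $w$ and $n$, the final run containing $u$ is longer than $d$ with probability less than $\epsilon$.
\end{thm}

Above the threshold, runs become exponentially long. Put
\[ I(\theta)=\log2+\theta\log\theta+(1-\theta)\log(1-\theta). \]

\begin{thm}[{cf.\ \cite[Theorem 1.2]{BEL}}]\label{main}
Let $\kappa<\tau<\frac12$, and let $\ell$ be the length of the maximal run containing a uniformly random node in the final configuration. For every $\delta>0$, with high probability
\[ e^{(2I(\tau)-\delta)w}\le\ell\le e^{(2I(\tau)+\delta)w}. \]
In particular, for any constant $d>1/(2I(\tau))$, with high probability $\ell\ge e^{w/d}$.
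\end{thm}

The last sentence is the theorem of \cite{BEL}.\footnote{There the finitely many small values of $w$ are also covered, by enlarging $d$. The same can be done here, with $e^{w/d}$ rounded down. Some rounding is needed: for $w=2$ and $\tau=0.4$ the pattern $\alpha\beta\alpha\beta\alpha$ never changes, so runs of length one survive with probability bounded away from zero.} Since $I$ is strictly decreasing on $(0,\frac12)$, the two-sided bound also gives the result of \cite{BEL} that raising $\tau$ in this range shortens the runs.

Beyond $\frac12$ the process reaches \emph{complete segregation}, meaning that the $\alpha$ nodes form a single run.

\begin{thm}[{\cite[Theorem 1.4]{BEL}}]\label{high}
Let $\tau>\frac{w+1}{2w+1}$. With probability tending to $1$ as $n\to\infty$, the initial configuration is one from which complete segregation is reached almost surely.
\end{thm}

The process above is the \emph{standard model} of \cite{BEL}. In the \emph{simple model}, a single uniformly random unhappy node is drawn at each stage, and it changes type unless this would leave it with fewer like neighbours. Our proofs of Theorems \ref{low} and \ref{main} cover both models. In the range of Theorem \ref{high} we show, as in \cite{BEL}, that the simple model ends with all nodes of one type.

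\textbf{What is borrowed and what is simpler.} The picture behind Theorem \ref{main} is that of \cite{BEL}: each rare, strongly biased neighbourhood either settles down harmlessly or creates a run which then spreads. From that paper we also take stable intervals, the calculation of $\kappa$, the idea of racing a local change against an approaching one, and the count over two half-neighbourhoods in Lemma \ref{long}. Firewalls come from \cite{BK}. Our seeds are analogues of the viral nodes of \cite{IKLZ} and the radical regions of \cite{OF}, and our smoothness estimate is of the same kind as \cite[Proposition 1]{OF}. The savings are in three places.

\begin{enumerate}
\item The proof in \cite{BEL} examines the first few biased neighbourhoods on each side of a node. Their distribution is awkward, and is handled by two colouring procedures and two random walk arguments. We examine \emph{all} biased neighbourhoods in a fixed window, for which a union bound is enough.
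\item The local analysis is reduced to one inequality, \eqref{key}, about the minority node nearest to the centre of a biased neighbourhood. This gives both the dichotomy above and the existence of spreading runs.
\item For the standard model, \cite{BK} and \cite{BEL} cut the ring into short cycles, bound the resulting error, and apply Wormald's theorem \cite{NW} to a large system of differential equations. We apply Azuma's inequality to a single quantity whose mean is zero by symmetry.
\end{enumerate}

Section \ref{notation} collects notation and elementary facts. Theorems \ref{low}, \ref{main} and \ref{high} are proved in Sections \ref{seclow}, \ref{secmain} and \ref{sechigh}, which can be read independently. Two proofs from Section \ref{secmain} are postponed to Section \ref{deferred}.

\section{Notation and some elementary observations}\label{notation}

Nodes are integers modulo $n$, and $N=2w+1$. By rotation invariance we may take the random node to be $0$. A node \emph{flips} when its type changes, so a swap consists of two simultaneous flips. \emph{Time} $s$ refers to the configuration after $s$ stages. We write $b_s(x)$ for the number of $\beta$ nodes in $\Nb(x)$ at time $s$, so that a $\beta$ node $x$ is unhappy exactly when $b_s(x)<\tau N$. Every definition and statement has a counterpart with the types exchanged, which we use without comment. In the rest of this section $\tau<\frac12$.

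\textbf{Termination.} The \emph{harmony} of a configuration is the number of pairs of like nodes at distance at most $w$. An unhappy node has at most $w-1$ like neighbours and at least $w+1$ unlike ones. So a single flip raises the harmony by at least $2$, and a swap raises it by at least $2+2-2$. There are therefore at most $nw$ stages.

\textbf{Stable intervals and firewalls.} An interval of length $w+1$ is \emph{$\alpha$-stable} if it contains at least $\tau N$ nodes of type $\alpha$. These nodes keep one another happy, so they never flip. In particular a \emph{firewall}, that is, a run of length at least $w+1$, is permanent. We call an interval \emph{$\alpha$-open} if it contains no unhappy $\alpha$ node and meets no $\beta$-stable interval.

\begin{lem}\label{oneway}
\textup{(i)} Suppose that $[a,c]$ contains no unhappy $\alpha$ node at time $s$, and that no node of $\Nb(a)\cup\Nb(c)$ flips to $\beta$ between times $s$ and $t$. Then throughout this period $[a,c]$ contains no unhappy $\alpha$ node, and no node of $[a-w,c+w]$ flips to $\beta$. In particular, if $[a,c]$ is $\alpha$-open at time $s$, it remains so up to time $t$.

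\textup{(ii)} If $[a,c]$ is $\alpha$-open and contains no unhappy node, and $\Nb(a)$ is an $\alpha$ run, then $[a,c]$ is an $\alpha$ run.
\end{lem}

\begin{proof}
(i) We use induction on time. If $[a,c]$ contains no unhappy $\alpha$ node, then no node of $[a-w,c+w]$ flips to $\beta$ at the next stage. So the $\alpha$ nodes of $[a,c]$ stay happy. Any new ones are also happy, since $\alpha$ was already the majority type in their neighbourhoods.

(ii) Otherwise let $x$ be the leftmost $\beta$ node in $[a,c]$. It is happy and $[x-w,x)$ is an $\alpha$ run, so $[x,x+w]$ is $\beta$-stable, a contradiction.
\end{proof}

\textbf{Tail bounds.} We use the following standard facts.
\begin{itemize}
\item Let $X$ be the number of heads in $k$ fair tosses. For $0<\theta<\frac12$ we have $\PP(X\le\theta k)\le e^{-kI(\theta)}$ (Chernoff). If $\theta_k\to\theta\in(\frac12,1)$, then $\PP(X\ge\theta_kk)=e^{-kI(\theta)+o(k)}$ (Stirling).
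\item A sum of $k$ independent $\{0,1\}$-valued variables differs from its mean by $a$ or more with probability at most $2e^{-2a^2/k}$ (Hoeffding).
\item A martingale with $k$ increments, each bounded by $c$ in modulus, ends at distance $a$ or more from its starting value with probability at most $2e^{-a^2/(2kc^2)}$ (Azuma).
\end{itemize}

\textbf{The threshold.} For $\frac14<\tau<\frac12$, the initial probabilities of a stable interval and of an unhappy node decay with $w$ at the exponential rates $I(2\tau)$ and $2I(\tau)$. The difference is
\[ I(2\tau)-2I(\tau)=(1-2\tau)\log\left(\tfrac12-\tau\right)-(2-2\tau)\log(1-\tau). \]
This vanishes at $\kappa$, has positive derivative $2\log\frac{1-\tau}{1/2-\tau}$, and equals $\frac13\log\frac{27}{32}<0$ at $\tau=\frac13$. Hence
\begin{equation}\label{kappa}
\kappa>\tfrac13,\qquad\text{and}\qquad I(2\tau)-2I(\tau)\ \text{ has the sign of }\ \tau-\kappa.
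\end{equation}

\section{The case \texorpdfstring{$\tau<\kappa$}{tau < kappa}}\label{seclow}

The argument is that of \cite{BEL}, carried out in a fixed window. Choose $\theta$ with $\max\{\tau,\frac14\}<\theta<\kappa$, and put $H=\lfloor e^{NI(\theta)}/w\rfloor$. By Chernoff's bound, with high probability $[-H,H]$ initially contains no unhappy node. Each of $[-H,-w)$ and $(w,H]$ contains $e^{2wI(\theta)-o(w)}$ disjoint intervals of length $w+1$. These are independently $\alpha$-stable, each with probability at least $e^{-wI(2\theta)-o(w)}$. So by \eqref{kappa}, with high probability there are $\alpha$-stable intervals $[a,a+w]\subseteq[-H,-w)$ and $[c-w,c]\subseteq(w,H]$.

Let $A$ be the set of nodes of $[a,c]$ which are initially of type $\alpha$. Every $x\in A$ has at least $\tau N$ members of $A$ in its neighbourhood. In the two end intervals this follows from stability, and elsewhere it holds because $x$ is happy and $\Nb(x)\subseteq[a,c]$. Thus no member of $A$ can be the first to flip. The same applies to $\beta$, so with high probability $\Nb(0)$ never changes.

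If $\Nb(0)$ never changes and $d\le w$, then $0$ can end in a run longer than $d$ only if it began in one. This has probability at most $(d+1)2^{-d}$, and Theorem \ref{low} follows. \qed

\section{The case \texorpdfstring{$\kappa<\tau<\frac12$}{kappa < tau < 1/2}}\label{secmain}

\textbf{Outline.} Call a node $x$ \emph{$\alpha$-hot} if $b_0(x)<\tau N$, and \emph{hot} if it is $\alpha$-hot or $\beta$-hot. Only hot nodes can be unhappy at the start. We work in a window around $0$ which is a little longer than the typical gap between clusters of hot nodes. It is long enough to contain \emph{seeds}, which are hot nodes that must create a firewall if left undisturbed. It is short enough to contain no nearly stable interval, and no hot node with atypical surroundings. We list four likely events concerning the initial configuration and two concerning the order of the flips. These six events force a long run to form close to $0$.

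We take $w$ large, and put
\[ p=e^{-NI(\tau)},\qquad R=\left\lfloor\frac1{wp}\right\rfloor,\qquad L=\left\lceil\frac{e^{w^{0.7}}}{p}\right\rceil,\qquad W=[-2L,2L]. \]
Both $R$ and $L$ are $e^{2wI(\tau)+o(w)}$. We also need a distance $M=w^4$, two error terms $m=w^{0.9}$ and $\mu=w^{0.6}$, and the gap $g=(\frac12-\tau)N$.

\subsection*{The initial configuration}

\begin{defin}
A node $v$ is \textbf{$(\theta,\eta)$-smooth} if, for every interval $J\subseteq[v-6M,v+6M]$ of length at most $N$, the initial number of $\beta$ nodes in $J$ is within $\eta$ of
\[ \theta\,|J\cap\Nb(v)|+\tfrac12\,|J\setminus\Nb(v)|. \]
An \textbf{$\alpha$-seed} is a $(\tau-3\mu/N,\mu)$-smooth node.
\end{defin}

Taking $J=\Nb(v)$ shows that every $\alpha$-seed is $\alpha$-hot.

\begin{lem}[A typical start]\label{start}
With high probability the initial configuration satisfies the following.
\begin{itemize}
\item \ev{Calm}: $[-R,R]$ contains no hot node, and $|b_0(x)-N/2|<g/3$ whenever $|x|\le2M$.
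\item \ev{Unstable}: every interval of length $w+1$ meeting $W$ has fewer than $\tau N-3m$ nodes of each type.
\item \ev{Smooth}: every $\alpha$-hot node in $W$ is $(\tau,m)$-smooth, and likewise with the types exchanged.
\item \ev{Seeds}: each of $[-L,0)$ and $(0,L]$ contains seeds of both types.
\end{itemize}
\end{lem}

\begin{proof}
By the bounds of Chernoff and Hoeffding, \ev{Calm} fails with probability at most $2p(2R+1)+2(4M+1)e^{-2g^2/(9N)}=o(1)$. The probability that \ev{Unstable} fails is at most $e^{2wI(\tau)-wI(2\tau)+o(w)}$, which is $o(1)$ by \eqref{kappa}.

For the other two events, fix $v$. Let $\QQ_\theta$ be the product measure under which a node is of type $\beta$ with probability $\theta$ inside $\Nb(v)$ and with probability $\frac12$ outside. Then
\begin{equation}\label{tilt}
\frac{d\PP}{d\QQ_\theta}=e^{-NI(\theta)}\left(\frac{1-\theta}{\theta}\right)^{b_0(v)-\theta N},
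\end{equation}
and Hoeffding's inequality gives
\[ \QQ_\theta\big(v\text{ is not }(\theta,\eta)\text{-smooth}\big)\le2(12M+1)Ne^{-2\eta^2/N}. \]

First take $(\theta,\eta)=(\tau,m)$. When $v$ is $\alpha$-hot, the density \eqref{tilt} is at most $p$. So the probability that $v$ is $\alpha$-hot without being $(\tau,m)$-smooth is at most $pe^{-w^{0.8}/2}$. Since $p|W|=O(e^{w^{0.7}})$, a union bound gives \ev{Smooth}.

Next take $(\theta,\eta)=(\tau-3\mu/N,\mu)$. The event that $v$ is an $\alpha$-seed has $\QQ_\theta$-probability $1-o(1)$, and on this event the density \eqref{tilt} is at least $pe^{-O(\mu)}$. So its $\PP$-probability is at least $pe^{-O(\mu)}$. Nodes spaced $13M$ apart are $\alpha$-seeds independently, and $pe^{-O(\mu)}L/(13M)\to\infty$. This gives \ev{Seeds}.
\end{proof}

\subsection*{The order of the flips}

Call a time \emph{fair} if the process has not ended, and no unhappy node is more than twice as likely as another to flip at the next stage. Let $T$ be the first time which is not fair, or at which $W$ contains no unhappy node. Let \ev{Rest} be the event that $W$ contains no unhappy node at time $T$.

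In the simple model every time before the end is fair, so \ev{Rest} always holds. The next lemma is the only further fact that we need about the standard model. It is proved in Section \ref{deferred}.

\begin{lem}[Balance]\label{balance}
In the standard model, for fixed $w$, we have $\PP(\ev{Rest})\to1$ as $n\to\infty$.
\end{lem}

\begin{defin}
A node $z$ is \textbf{quiet} if no hot node lies within distance $2M$ of it. It has been \textbf{reached} once some node of $\Nb(z)$ has flipped. The \textbf{approach} to $z$ consists of the times by which some node within distance $M$ of $z$ has flipped, but $z$ has not been reached.
\end{defin}

Change travels towards a quiet node in steps of length at most $w$, so an approach takes at least about $w^3$ steps. This leaves any single neighbourhood ample time to settle. Let \ev{Race} be the event that the following holds for every $v\in W$ and every quiet $z\in W$:
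\begin{quote}
if $z$ is reached by time $T$, and no node of $\Nb(v)$ has flipped twice by the last time of the approach to $z$, then at some time in that approach $\Nb(v)$ contains no unhappy node.
\end{quote}
The proof of the next lemma is also in Section \ref{deferred}.

\begin{lem}[The race]\label{race}
In both models, \ev{Race} holds with high probability.
\end{lem}

\subsection*{The formation of firewalls}

In Lemmas \ref{dichotomy} and \ref{long} we assume that all six events hold, and the reasoning is deterministic.

Let $v$ be $(\theta,\eta)$-smooth, and let $x$ be at distance $k\le5M$ from $v$. Since $|\Nb(x)\setminus\Nb(v)|=\min\{k,N\}$, we have
\begin{equation}\label{tent}
\left|\,b_0(x)-\theta N-\left(\tfrac12-\theta\right)\min\{k,N\}\,\right|\le\eta.
\end{equation}
Suppose further that $k\le w$, that $x$ is a nearest $\beta$ node to $v$ at time $s$, and that no node of $\Nb(x)$ has yet flipped to $\beta$. The $k$ nodes from $v$ up to but excluding $x$ lie in $\Nb(v)\cap\Nb(x)$. At least $\theta k-\eta$ of them began as $\beta$ nodes, and all are now $\alpha$ nodes. Subtracting these from the upper bound for $b_0(x)$ gives our key inequality:
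\begin{equation}\label{key}
b_s(x)\le\theta N-\left(2\theta-\tfrac12\right)k+2\eta.
\end{equation}

Let $t_1$ be the last time $\le T$ by which no quiet node of $W$ has been reached. We say that an $\alpha$-hot node $v$ \emph{ignites} if $\Nb(v)$ is an $\alpha$ run at time $t_1$.

\begin{lem}[The dichotomy]\label{dichotomy}
Let $v\in[-L,L]$ be $\alpha$-hot, and put $V=[v-3M,v+3M]$.
\begin{enumerate}
\item[(i)] Up to time $t_1$, the interval $V$ contains no unhappy $\alpha$ node, and none of its nodes flips to $\beta$.
\item[(ii)] If $v$ is an $\alpha$-seed, then it ignites.
\item[(iii)] If $v$ does not ignite, then at time $t_1$ all nodes of $V$ are happy and at most $3m$ of them have flipped.
\end{enumerate}
\end{lem}

\begin{proof}
Let the \emph{core} be the set of nodes within distance $w/2$ of $v$. By \ev{Smooth} and \eqref{tent}, no node $x$ within distance $5M$ of $v$ is $\beta$-hot, and those outside the core satisfy
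\begin{equation}\label{margin}
b_0(x)\ge\tau N+\left(\tfrac12-\tau\right)\tfrac w2-m>\tau N+3m.
\end{equation}
So the endpoints of $V$ are quiet, and their neighbourhoods do not change up to time $t_1$. Lemma \ref{oneway}(i) now gives (i).

In particular, no node of $\Nb(v)$ flips twice by time $t_1$. Hence there is a time $s\le t_1$ at which $\Nb(v)$ contains no unhappy node. Indeed, if $t_1=T$ this follows from \ev{Rest}. Otherwise some quiet node of $W$ is first reached at time $t_1+1\le T$, and it follows from \ev{Race}.

Suppose that $v$ does not ignite. Firewalls are permanent, so $\Nb(v)$ contains a $\beta$ node at time $s$. Let $x$ be one nearest to $v$, at distance $k$. It is happy, so $b_s(x)\ge\tau N$. If $v$ were an $\alpha$-seed, \eqref{key} would give $b_s(x)\le\tau N-\mu$. This proves (ii).

For (iii), apply \eqref{key} with $(\theta,\eta)=(\tau,m)$. Since $\tau>\frac13$, it gives $k\le12m$, and so $\Nb(x)$ contains the core. By \eqref{tent}, the number of flips in $\Nb(x)$ up to time $s$ is
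\[ b_0(x)-b_s(x)\le\left(\tfrac12-\tau\right)k+m\le3m. \]
By \eqref{margin}, $3m$ flips in the core cannot make any other node of $V$ unhappy. So, by induction on time, no node of $V$ outside the core is unhappy or flips up to time $s$. Thus at time $s$ all of $V$ is happy, and at most $3m$ of its nodes have flipped. As the neighbourhoods of its endpoints do not change, $V$ stays in this state up to time $t_1$.
\end{proof}

\subsection*{The spread of firewalls}

\begin{lem}[A long run near $0$]\label{long}
At time $T$, some run of length at least $R-2M$ meets $[-2M,2M]$.
\end{lem}

\begin{proof}
\textbf{The way to $0$ is open.} Let $l$ be the rightmost igniting node in $[-L,0]$. It exists by \ev{Seeds} and Lemma \ref{dichotomy}(ii), and $l<-R$ by \ev{Calm}. Name the types so that $l$ is $\alpha$-hot.

We claim that $[l,0]$ is $\alpha$-open at time $t_1$. By \ev{Unstable}, it suffices to check for each $x\in[l,0]$ that $x$ is not an unhappy $\alpha$ node, and that at most $3m$ nodes of $\Nb(x)$ have flipped to $\beta$. If $x$ is quiet this is clear, since $\Nb(x)$ has not changed. Otherwise $x$ is within distance $2M$ of a hot node $v$. By \ev{Calm} we have $v<0$, and if $v<l$ we may replace $v$ by $l$. So either $v=l$ and Lemma \ref{dichotomy}(i) applies, or $v$ does not ignite and Lemma \ref{dichotomy}(iii) applies.

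\textbf{The node $0$ is reached.} Let $t_2$ be the last time $\le T$ by which $0$ has not been reached. Since $0$ is quiet, $t_2\ge t_1$. Neither $\Nb(l)$ nor $\Nb(0)$ changes between times $t_1$ and $t_2$. By Lemma \ref{oneway}(i), during this period $[l,0]$ stays $\alpha$-open and no node of $[l-w,w]$ flips to $\beta$. If $t_2=T$, then \ev{Rest} and Lemma \ref{oneway}(ii) would make the unchanged interval $[-w,0]$ a run, contrary to \ev{Unstable}. So $0$ is reached by time $T$, and the approach to $0$ is an interval of times $[s_0,t_2]$.\footnote{The approach is nonempty. The first node within distance $M$ of $0$ to flip is not hot, so it lies within distance $w$ of an earlier flip, and hence outside $\Nb(0)$.}

Everything so far applies equally to the right of $0$. After reflecting and renaming the types if necessary, we may therefore assume that a node of $[-M,0]$ has flipped by time $s_0$. All nodes of $[-2M,0]$ are quiet, so $s_0>t_1$, and every flip in $[-2M-w,w]$ up to time $t_2$ is a flip to $\alpha$.

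\textbf{A second firewall forms.} Let $x\in[-2M,-M]$, and consider the first flip in $[x,0]$, which occurs by time $s_0$. By \ev{Calm}, it must have been preceded by more than $2g/3$ flips in the neighbourhood of the node concerned. None of these lies in $[x,w]$. Hence more than $2g/3$ nodes of $[x-w,x)$ have flipped by time $s_0$.

Put $v=-M-3w$. For $x\in\Nb(v)$ we may apply this count both to $x$ and to $x+w+1$, which accounts for the two halves of $\Nb(x)$. For all $s\in[s_0,t_2]$ we obtain
\[ b_s(x)<\frac N2+\frac g3-2\cdot\frac{2g}3=\tau N. \]
So throughout the approach to $0$, every $\beta$ node in $\Nb(v)$ is unhappy. No node of $\Nb(v)$ flips twice by time $t_2$, so \ev{Race} provides a time in $[s_0,t_2]$ at which $\Nb(v)$ is an $\alpha$ run.

From that time on, both $\Nb(l)$ and $\Nb(v)$ are $\alpha$ firewalls, so $[l,v]$ remains $\alpha$-open by Lemma \ref{oneway}(i). By \ev{Rest} and Lemma \ref{oneway}(ii), it is an $\alpha$ run at time $T$.
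\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{start}, \ref{balance} and \ref{race}, all six events hold with high probability. Call a maximal run of the final configuration \emph{long} if its length is at least $R-2M$. The run given by Lemma \ref{long} is permanent, so with high probability $0$ is within distance $2M$ of a long run.

There are at most $n/(R-2M)$ long runs. So at most $4Mn/(R-2M)$ nodes are within distance $2M$ of a long run without belonging to one. By rotation invariance, $0$ is such a node with probability at most $4M/(R-2M)=o(1)$. Hence $\ell\ge R-2M$ with high probability.

For the upper bound, seeds of both types ignite in each of $[-L,0)$ and $(0,L]$, so $\ell\le2L$. Both $R-2M$ and $2L$ are $e^{2wI(\tau)+o(w)}$.
\end{proof}

\section{The case \texorpdfstring{$\tau>\frac12$}{tau > 1/2}}\label{sechigh}

Suppose that $\tau>\frac{w+1}{2w+1}$, so that a happy node has at least $w+2$ nodes of its type in its neighbourhood. We first need a supply of unhappy nodes. The next lemma, and the sequence used to prove it, appear in \cite[Section 9]{BEL}; we shorten the count. Inequalities of this kind go back to \cite{FHL,Wo}.

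\begin{lem}\label{majority}
Suppose that there is an $\alpha$ node, and that every $\alpha$ node has at least $w+2$ nodes of type $\alpha$ in its neighbourhood. Then the proportion of $\alpha$ nodes is at least $\frac{w+1}{2w}$.
\end{lem}

\begin{proof}
Unroll the circle into a periodic line. Let $u_0$ be an $\alpha$ node, and let $u_{k+1}$ be the rightmost $\alpha$ node in $\Nb(u_k)$. Then $d_k=u_{k+1}-u_k$ lies in $[1,w]$. Each $\alpha$ node of $\Nb(u_{k+1})$ lies either in $[u_{k+1}-w,u_k]$, which has $w+1-d_k$ elements, or in $(u_k,u_{k+2}]$. So the latter interval contains at least $d_k+1\ge(1+\frac1w)d_k$ nodes of type $\alpha$. No node lies in more than two of the intervals $(u_k,u_{k+2}]$. Summing over $k<K$ and letting $K\to\infty$ gives the result.
\end{proof}

In \cite{BEL} and \cite{BEL3} a route to complete segregation is constructed explicitly, in several phases. We avoid this by looking only at recurrent configurations.

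\begin{proof}[Proof of Theorem \ref{high}]
With probability tending to $1$, the proportion of each type lies strictly between $\frac13$ and $\frac{w+1}{2w}$. Swaps preserve these proportions. By Lemma \ref{majority}, both types then always have unhappy nodes. Call a pair of adjacent nodes of opposite types a \emph{border}. For large $n$ there is always a border outside any given interval of $4w+3$ nodes.

Let $S(x)$ be the number of $\alpha$ nodes minus the number of $\beta$ nodes in $\Nb(x)\setminus\{x\}$, an even integer. Suppose that an $\alpha$ node $x$ and a $\beta$ node $y$ swap. Each occupant gains $\frac12(S(y)-S(x))-\chi$ like neighbours, where $\chi=1$ if $y\in\Nb(x)$ and $\chi=0$ otherwise. The harmony changes by twice this amount, so it never decreases.

The process is a finite Markov chain, so almost surely it enters a closed communicating class $\mathcal C$ and visits every configuration in it. The harmony is constant on $\mathcal C$. So in every configuration in $\mathcal C$, any unhappy $\alpha$ node $x$ and unhappy $\beta$ node $y$ satisfy
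\begin{equation}\label{flat}
S(y)\le S(x)+2\chi.
\end{equation}

\textbf{Distant border nodes may swap.} Take a configuration in $\mathcal C$. Let $x$ minimise $S$ among the $\alpha$ nodes, and let $y$ maximise $S$ among the $\beta$ nodes. Both are unhappy. Consider a border with $\alpha$ node $x'$ and $\beta$ node $y'$. In passing from $S(x')$ to $S(y')$ we count $x'$ instead of $y'$, which adds $2$, and we exchange one other node, which subtracts at most $2$. Thus
\[ S(x)\le S(x')\le S(y')\le S(y). \]
Suppose that $S(x)<S(y)$. By \eqref{flat}, $S(y)=S(x)+2$ and $y\in\Nb(x)$. Choose the border outside $\Nb(x)\cup\Nb(y)$. By parity, either $S(x')=S(x)$ or $S(y')=S(y)$. In the first case $x'$ is unhappy and the pair $x',y$ violates \eqref{flat}. In the second case the pair $x,y'$ does. So $S(x)=S(y)$. It follows that all border nodes are unhappy and have the same value of $S$. Any two of them which are of opposite types and more than $w$ apart may therefore swap.

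\textbf{A longest run.} Let $J$ be an $\alpha$ run of greatest length among all configurations in $\mathcal C$, and let $y_1,y_2$ be the $\beta$ nodes on either side of it. Every $\alpha$ border node outside $J$ is within distance $w$ of both $y_1$ and $y_2$, since otherwise a swap would lengthen $J$. If such a node existed, then all $\alpha$ border nodes, including the ends of $J$, would lie within distance $2w+1$ of $y_1$. We have seen that this is impossible. So $J$ contains every $\alpha$ node, and complete segregation is reached.
\end{proof}

\subsection*{The simple model}
Take any configuration, and suppose that at most half of its nodes are of type $\alpha$. While $\alpha$ nodes remain, Lemma \ref{majority} provides one with at most $w+1$ nodes of type $\alpha$ in its neighbourhood. This node is unhappy and is allowed to flip. So a configuration with only one type is accessible from every configuration, and one is reached almost surely.

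\section{Proofs deferred from Section \ref{secmain}}\label{deferred}

\subsection{The race}

\textbf{Lemma \ref{race}.} \emph{In both models, \ev{Race} holds with high probability.}

\begin{proof}
Fix the initial configuration, a node $v$ and a quiet node $z$. Let $r_s$ be the distance from $z$ to the nearest node which has flipped by time $s$, capped at $2M$. A node at distance less than $r_s-w$ from $z$ is not hot and has an unchanged neighbourhood, so it is happy. Hence $r_s$ falls by at most $w$ in one stage, and only if one of at most $2w$ specified nodes flips. The approach consists of the times with $w<r_s\le M$. If $z$ is reached, then $r_s>M-w$ at the first of these times and $r_s\le2w$ at the last. So $r_s$ falls at least $k=w^3-3$ times in between.

Consider the times $s<T$ in the approach at which $\Nb(v)$ contains an unhappy node. Call the stage following such a time a \emph{trial} if it lowers $r_s$ or flips a node of $\Nb(v)$, and a \emph{success} if it flips a node of $\Nb(v)$. The time $s$ is fair. So, given the past and given that the next stage is a trial, it is a success with probability at least $1/(4w+1)$.

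If \ev{Race} fails for $v$ and $z$, then there are at least $k$ trials, and at most $N$ of the first $k$ are successes. The probability of this is at most
\[ \binom kN\left(1-\frac1{4w+1}\right)^{k-N}=e^{-w^2/4+o(w^2)}. \]
There are only $|W|^2=e^{O(w)}$ choices of $v$ and $z$.
\end{proof}

\subsection{Balance in the standard model}

As in \cite{BK,BEL}, we insert idle steps and exploit the symmetry between the types. We then obtain concentration directly from a coupling, which is a standard technique for Markov chains (see for instance \cite{Lu}).

\textbf{Lemma \ref{balance}.} \emph{In the standard model, for fixed $w$, we have $\PP(\ev{Rest})\to1$ as $n\to\infty$.}

\begin{proof}
At each \emph{step}, draw two nodes independently and uniformly, and swap them if they are unhappy and of opposite types. Deleting the idle steps gives the standard model. Let $U_j^\alpha$ and $U_j^\beta$ be the numbers of unhappy nodes of each type after $j$ steps, and put $D_j=U_j^\alpha-U_j^\beta$. By symmetry, $\EE D_j=0$. Fix $\delta>0$ and put $C=w/\delta^3$.

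\textbf{The difference stays small.} Run two copies of the process using the same draws. Suppose that they currently disagree at $d$ nodes. A new disagreement can arise only if one of the two nodes drawn has a disagreement in its neighbourhood. This has probability at most $2Nd/n$, and at most two new disagreements then arise. So each step multiplies the expected number of disagreements by at most $1+4N/n$, and up to $Cn$ steps multiply it by at most $e^{4NC}$.

Changing one node alters $U^\alpha-U^\beta$ by at most $2N$. Hence, for $i\le j\le Cn$, changing one node of the configuration after step $i$ alters the conditional expectation of $D_j$ by at most $K=2Ne^{4NC}$, a constant independent of $n$. Now reveal the $n$ initial types, and then the $j$ pairs drawn, one at a time. Two different pairs lead to configurations which differ at no more than four nodes. So the successive conditional expectations of $D_j$ form a martingale with increments bounded by $4K$. By Azuma's inequality and a union bound,
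\[ \PP\Big(\max_{j\le Cn}|D_j|\ge\delta n\Big)\le2(Cn+1)\exp\left(-\frac{\delta^2n}{32K^2(C+1)}\right)\to0\qquad(n\to\infty). \]

\textbf{Unhappy nodes become rare.} Let $\lambda$ be the first $j$ with $\min\{U_j^\alpha,U_j^\beta\}<\delta n$. Until then each step is a swap with probability at least $\delta^2$, and there are at most $nw$ swaps in all. So $\EE\lambda\le nw/\delta^2$, and $\PP(\lambda>Cn)\le\delta$.

Let $G$ be the event that $\lambda\le Cn$ and $|D_j|<\delta n$ for all $j\le Cn$. On $G$, the numbers $U_j^\alpha$ and $U_j^\beta$ are positive and within a factor of two of each other for all $j<\lambda$. An unhappy node of type $\gamma$ takes part in the next swap with probability $1/U_j^\gamma$, so all these times are fair. Therefore \ev{Rest} holds on $G$, provided that $W$ contains no unhappy node after step $\lambda$.

On $G$, fewer than $3\delta n$ nodes are unhappy after step $\lambda$. Both $G$ and $\lambda$ are invariant under rotation. So the probability that $G$ holds and a given node is then unhappy is at most $3\delta$. Altogether,
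\[ \limsup_{n\to\infty}\PP(\ev{Rest}\text{ fails})\le\delta+3\delta|W|. \]
Since $|W|$ does not depend on $n$ or $\delta$, letting $\delta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEL} G.~Barmpalias, R.~Elwes and A.~Lewis-Pye, \emph{Digital morphogenesis via Schelling segregation}, Nonlinearity 31 (2018), 1593--1638. Our references follow the numbering of arXiv:1302.4014.

\bibitem{BEL2} G.~Barmpalias, R.~Elwes and A.~Lewis-Pye, \emph{Tipping points in 1-dimensional Schelling models with switching agents}, J. Stat. Phys. 158 (2015), 806--852.

\bibitem{BEL3} G.~Barmpalias, R.~Elwes and A.~Lewis-Pye, \emph{Minority population in the one-dimensional Schelling model of segregation}, arXiv:1508.02497.

\bibitem{BK} C.~Brandt, N.~Immorlica, G.~Kamath and R.~Kleinberg, \emph{An analysis of one-dimensional Schelling segregation}, Proc. 44th ACM Symposium on Theory of Computing (2012); arXiv:1203.6346.

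\bibitem{FHL} P.~C.~Fishburn, F.~K.~Hwang and H.~Lee, \emph{Do local majorities force a global majority?}, Discrete Math. 61 (1986).

\bibitem{HS} N.~Holden and S.~Sheffield, \emph{Scaling limits of the Schelling model}, arXiv:1802.03346.

\bibitem{IKLZ} N.~Immorlica, R.~Kleinberg, B.~Lucier and M.~Zadimoghaddam, \emph{Exponential segregation in a two-dimensional Schelling model with tolerant individuals}, Proc. ACM--SIAM Symposium on Discrete Algorithms (2017); arXiv:1511.02537.

\bibitem{Lu} M.~J.~Luczak, \emph{Concentration of measure and mixing for Markov chains}, arXiv:0809.4856.

\bibitem{OF} H.~Omidvar and M.~Franceschetti, \emph{Self-organized segregation on the grid}, arXiv:1705.08586.

\bibitem{TS} T.~C.~Schelling, \emph{Models of segregation}, Amer. Econ. Rev. 59 (1969), 488--493.

\bibitem{Wo} D.~R.~Woodall, \emph{Local and global proportionality}, Discrete Math. 102 (1992).

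\bibitem{NW} N.~C.~Wormald, \emph{The differential equation method for random graph processes and greedy algorithms}, in Lectures on Approximation and Randomized Algorithms, PWN, Warsaw, 1999.

\end{thebibliography}

\end{document}
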